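\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\font\tencyr=wncyr10
\newcommand{\sha}{\mbox{\tencyr X}}
\newcommand{\ba}{\mbox{\tencyr B}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cores}{\operatorname{Cores}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{On the Brauer-Manin obstruction for zero-cycles on Fano surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
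The lines on a smooth cubic threefold form a surface of general type,
its Fano surface. We prove Colliot-Th\'el\`ene's conjecture on
zero-cycles of degree 1 for every Fano surface over a number field,
supposing that the 3-primary part of the Tate-Shafarevich group of its
Albanese variety is finite. Only locally constant Brauer classes are
needed. The reason is that, over any field of characteristic zero, a
Fano surface has the same index as its Albanese torsor. We also show
that an unconditional proof would imply the 3-primary finiteness
conjecture for all elliptic curves.
\end{abstract}

\tableofcontents

\section{Brauer-Manin obstruction}

We begin by fixing notation. All fields have characteristic zero. Let
$X$ be a smooth, projective, geometrically integral variety over a
field $k$, and put $\overline X=X\times_k\overline k$. The
\emph{index} $I(X)$ is the greatest common divisor of the degrees of
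the closed points of $X$. The \emph{Albanese torsor} is the universal
morphism $X\to\Alb^1_X$ to a torsor under an abelian variety (see
\cite{W08}). That abelian variety is the Albanese variety $\Alb^0_X$.
By the \emph{period} $P(X)$ we mean the order of the class of
$\Alb^1_X$ in $H^1(k,\Alb^0_X)$. Summation sends a zero-cycle class of
degree $n$ on $\overline X$ to a point of the $n$-fold Baer sum
$\Alb^n_X$, compatibly with the Galois action. We write $\alb$ for this
map. In particular $P(X)$ divides $I(X)$.

Suppose now that $k$ is a number field, and write $X_v=X\times_k k_v$.
A family $(z_v)$ of zero-cycles on the $X_v$ is paired with
$\alpha\in\Br X$ by
$$\langle (z_v),\alpha\rangle=\sum_v\inv_v\alpha(z_v)\in\Q/\Z .$$
Here $\alpha(z_v)\in\Br k_v$ is obtained by evaluation and
corestriction. For $B\subseteq\Br X$ and $d\in\Z$, let $Z_d(X)^B$ be
the set of families orthogonal to $B$ with $\deg z_v=d$ for all $v$.
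By the reciprocity law it contains the global zero-cycles of degree
$d$. We let $\ba(X)\subseteq\Br X$ be the group of \emph{locally
constant} classes, those whose image in $\Br X_v$ comes from $\Br k_v$
for every $v$.

Colliot-Th\'el\`ene \cite{CT} conjectures that, for every $X$,
\begin{equation}\label{conj}
Z_1(X)^{\Br X}\neq\emptyset\quad\Longrightarrow\quad I(X)=1 .
\end{equation}
Granting the finiteness of Tate-Shafarevich groups, this is due to
Manin \cite{Manin} for torsors under abelian varieties and to Saito
\cite{Saito} for curves. Starting with Salberger \cite{Sal}, it has
been proved for many fibrations over a curve with rationally connected
fibres \cite{HW16}, and for compactified homogeneous spaces of linear
groups \cite{HW20}. Much less is known for surfaces of general type.
The closest result is the recent theorem of Colliot-Th\'el\`ene, Scavia
and Skorobogatov \cite{CSS} on the surfaces $y^2=f_1(x_1)f_2(x_2)$.
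They require $f_1$ and $f_2$ to have maximal and independent Galois
groups and prescribed reduction at two primes, and they assume
finiteness of the 2-primary Tate-Shafarevich groups of all quadratic
twists of two Jacobians.

We treat the surfaces of lines of smooth cubic threefolds. These form a
ten-dimensional family of minimal surfaces of general type. No
genericity or local hypothesis is imposed, and the finiteness
assumption concerns one abelian variety and one prime.

\begin{Thm}\label{main}
Let $Y\subset\PP^4$ be a smooth cubic threefold over a number field
$k$, let $F$ be its surface of lines, and let $A=\Alb^0_F$. Assume that
the $3$-primary part of the Tate-Shafarevich group $\sha(A)$ is finite.
If $Z_1(F)^{\ba(F)}\neq\emptyset$, then $F$ has a zero-cycle of degree
$1$. In particular \eqref{conj} holds for $F$.
\end{Thm}

As in Eriksson and Scharaschkin's treatment of curves \cite{ES}, the
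locally constant classes serve to trivialize the Albanese torsor. For
most surfaces this says nothing about the index. The next theorem,
which is unconditional, shows that for Fano surfaces it suffices.

\begin{Thm}\label{index}
Let $Y\subset\PP^4$ be a smooth cubic threefold over a field $k$ of
characteristic zero, and let $F$ be its surface of lines. Then
$$I(F)=I(\Alb^1_F),\qquad I(F)\mid 9,\qquad P(F)\mid 3,$$
and the following are equivalent:
\begin{enumerate}
\item[(a)] $P(F)=1$;
\item[(b)] $I(F)=1$;
\item[(c)] $Y$ contains a curve over $k$ of degree prime to $3$;
\item[(d)] $Y$ contains a line over an extension of $k$ whose degree is
prime to $3$ and at most $40$.
\end{enumerate}
If $I(Y)=1$, for instance if $Y(k)\neq\emptyset$, then $I(F)=P(F)$.
\end{Thm}

The passage from (c) to (b) is close to Shen's theorem \cite{Shen} on
the generation of one-cycles by lines over non-closed fields, and we do
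not claim it as new. Over function fields of complex curves, Voisin
\cite{Voisin} produced one-cycles on cubic threefolds from points of
intermediate Jacobian torsors, using families of curves whose
Abel-Jacobi map has rationally connected fibres. We work directly with
line bundles on $F$.

Theorem \ref{main} is a special case of \eqref{conj}, which remains
open in general. We also do not prove the finer conjecture on
approximation in $\CH_0(F_v)/n$. Section 4 contains a partial result in
that direction.

\section{The Albanese torsor of a Fano surface}

In this section $k$ is any field of characteristic zero, $Y\subset
\PP^4$ is a smooth cubic over $k$, and $F$ is its scheme of lines. We
put $V=\Alb^1_F$. Let $p\colon\mathcal U\to F$ be the universal line
and $q\colon\mathcal U\to Y$ the evaluation map. We use the following
classical facts (\cite{CG}, \cite{AK}; see also \cite[Ch.~5]{Huy}).
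\begin{enumerate}
\item $F$ is a smooth, projective, geometrically integral surface, and
its canonical class $K$ is the hyperplane class of the Pl\"ucker
embedding.
\item $K^2=45$ and $\deg c_2(T_F)=27$. By Noether's formula,
$\chi(\mathcal O_F)=6$.
\item The morphism $q$ is surjective and generically finite of degree
$6$.
\end{enumerate}
The second fact already gives $I(F)\mid 9$. For a one-cycle $\Gamma$ on
$Y$ we set
$$D(\Gamma)=p_*q^*[\Gamma]\in\Pic F .$$
Numerical equivalence is denoted by $\equiv$.

\begin{Lem}\label{numerical}
If $\Gamma$ has degree $d$, then $3D(\Gamma)\equiv dK$. Hence
$D(\Gamma)^2=5d^2$ and $D(\Gamma)\cdot K=15d$.
\end{Lem}

\begin{proof}
Let $h$ be the hyperplane class of $Y$. By the Lefschetz theorem and
duality, $H^4(\overline Y,\Q_\ell(2))$ has dimension one, so $3\Gamma$
and $dh^2$ have the same class in it. The class $D(h^2)$ is that of the
lines meeting a general plane of $\PP^4$, which is the Pl\"ucker class
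$K$. The two intersection numbers follow from $K^2=45$.
\end{proof}

We now map $V$ to the Picard scheme of $F$. Let $\Delta\subset Y\times
Y$ be the diagonal. As $\mathcal U\times\mathcal U$ has dimension $6$,
the class
$$\mathcal I=(p\times p)_*(q\times q)^*[\Delta]$$
has dimension $3$, so it is a divisor class on $F\times F$, defined over
$k$. Since $p$ is smooth and proper, base change shows that the
restriction of $\mathcal I$ to $\{l\}\times\overline F$ is $D(l)$, for
every line $l\in F(\overline k)$. Thus $\mathcal I$ defines a
$k$-morphism
$$F\to\Pic_{F/k},\qquad l\mapsto D(l).$$
Its image lies in one connected component $T$. This component is
geometrically connected because $F$ is, so it is a torsor under the
abelian variety $\Pic^0_{F/k}$. The universal property of $V$ provides
a $k$-morphism
\begin{equation}\label{phi}
\varphi\colon V\to T .
\end{equation}
Every $L\in T(\overline k)$ is algebraically equivalent to some $D(l)$.
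Lemma \ref{numerical} and the Riemann-Roch theorem therefore give
\begin{equation}\label{numbers}
3L\equiv K,\qquad L^2=5,\qquad \chi(L)=6+\tfrac12(5-15)=1 .
\end{equation}

A rational point of a Picard scheme need not come from a line bundle
over the ground field. The last equality in \eqref{numbers} rules this
out, by the following well-known lemma.

\begin{Lem}\label{descent}
Let $X$ be a smooth, projective, geometrically integral $k$-variety.
If $L\in\Pic\overline X$ is Galois invariant and $\chi(L)=1$, then $L$
comes from $\Pic X$.
\end{Lem}

\begin{proof}
Choose a finite Galois extension $k'/k$ with group $G$, a line bundle
$L'$ on $X_{k'}$ representing $L$, and for each $s\in G$ an
$s$-semilinear automorphism $u_s$ of $L'$ covering the action of $s$ on
$X_{k'}$. We have $u_su_t=c_{s,t}u_{st}$ for a $2$-cocycle $c$ with
values in $k'^*$. The $u_s$ make each $H^i(X_{k'},L')$ into a module
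over the crossed product algebra of $c$. The dimension over $k'$ of
such a module is a multiple of the Schur index of the algebra. This
index therefore divides $\chi(L)=1$, and $c$ is a coboundary. After
rescaling, the $u_s$ form a descent datum.
\end{proof}

\begin{Prop}\label{key}
Suppose that $V(k)\neq\emptyset$. Then $F$ has a zero-cycle of degree
$1$. It also has a closed point whose degree is prime to $3$ and at
most $40$.
\end{Prop}

\begin{proof}
By \eqref{phi} we have $T(k)\neq\emptyset$. By Lemma \ref{descent}
there is then a line bundle $L$ on $F$ satisfying \eqref{numbers}. The
class
$$11\,c_1(L)^2-2\,c_2(T_F)\in\CH_0(F)$$
has degree $55-54=1$.

For the second assertion, Serre duality and $\chi(L)=1$ give
$h^0(L)+h^0(K-L)\geq1$. So there is an effective divisor $D$ on $F$,
defined over $k$, with $D\equiv L$ or $D\equiv 2L$.

We claim that $|K+L|$ has no base point. The bundle $L$ is ample and
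$L^2=5$. By Reider's theorem \cite[Theorem 1]{Reider}, a base point
would lie on an effective divisor $E$ of $\overline F$ with
$(L\cdot E,E^2)$ equal to $(0,-1)$ or $(1,0)$. Ampleness excludes the
first case. In the second case $E^2+K\cdot E=3$, whereas this number is
even for every divisor. This proves the claim.

As $k$ is infinite, some member of $|K+L|$ defined over $k$ contains no
component of $D$. Since $K+L\equiv4L$, it meets $D$ in an effective
zero-cycle of degree $20$ or $40$. One of the closed points in this
cycle has degree prime to $3$.
\end{proof}

\section{Proofs of the Main Theorems}

Theorem \ref{index} follows by applying Proposition \ref{key} over
extensions of the ground field. For Theorem \ref{main} we also need to
place the class of $V$ in the divisible part of $\sha(A)$, and we do
this first.

Let $W$ be a torsor under an abelian variety $A$ over a number field
$k$, with class $[W]\in\sha(A)$, and let $A^\vee$ be the dual of $A$.
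An element $b\in\sha(A^\vee)$ has an image in $H^1(k,\Pic\overline W)$,
which lifts to a class $\beta_b\in\ba(W)$. Manin's theorem
(\cite[Th\'eor\`eme 6]{Manin}, \cite[Theorem 6.2.3]{Sko}) states that,
for every adelic point $(Q_v)$ of $W$,
\begin{equation}\label{manin}
\langle(Q_v),\beta_b\rangle=\pm\langle[W],b\rangle_{\rm CT}.
\end{equation}
On the right is the Cassels-Tate pairing. Its left kernel is the
maximal divisible subgroup $\sha(A)_{\rm div}$
\cite[I.6.13 and I.6.26]{Milne}. The next lemma is the zero-cycle form
of this result, as in \cite{ES}. We give the argument in order to keep
track of the divisible subgroup.

\begin{Lem}\label{divisible}
Let $X$ be a smooth, projective, geometrically integral variety over a
number field, and put $W=\Alb^1_X$ and $A=\Alb^0_X$. If
$Z_1(X)^{\ba(X)}\neq\emptyset$, then $W$ has an adelic point orthogonal
to $\ba(W)$, and $[W]\in\sha(A)_{\rm div}$.
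\end{Lem}

\begin{proof}
Let $f\colon X\to W$ be the Albanese morphism and let $(z_v)\in
Z_1(X)^{\ba(X)}$. The points $Q_v=\alb(z_v)\in W(k_v)$ show that
$[W]\in\sha(A)$. Let $\beta\in\ba(W)$, and let $c_v\in\Br k_v$ be the
class inducing $\beta$ on $W_v$. Then $f^*\beta\in\ba(X)$ and
$$(f^*\beta)(z_v)=(\deg z_v)\,c_v=c_v=\beta(Q_v).$$
Hence $(Q_v)$ is orthogonal to $\ba(W)$. By \eqref{manin}, $[W]$ lies
in the left kernel of the Cassels-Tate pairing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
The morphism $F\to V$ gives $I(V)\mid I(F)$. Conversely, let $x$ be a
closed point of $V$. The Albanese torsor commutes with extension of the
ground field, so Proposition \ref{key} gives a zero-cycle of degree $1$
on $F_{k(x)}$. Its direct image on $F$ has degree $[k(x):k]$. Thus
$I(F)\mid I(V)$.

We have seen that $I(F)\mid9$. Since $\overline Y$ is rationally
connected, all points $y\in Y(\overline k)$ are rationally equivalent.
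So $p_*q^*[y]$ is a Galois invariant class of degree $6$ in
$\CH_0(\overline F)$, and it defines a $k$-point of $\Alb^6_F$.
Therefore $P(F)$ divides $\gcd(6,9)=3$.

By Proposition \ref{key}, (a) implies (d). If (d) holds, then $F$ has a
closed point of degree prime to $3$, and the corresponding union of
conjugate lines is a curve as in (c). If $\Gamma$ is a curve of degree
$d$ prime to $3$, then $D(\Gamma)^2$ is a zero-cycle class of degree
$5d^2$ on $F$. As $I(F)\mid9$, we get (b). Finally (b) implies (a)
because $P(F)\mid I(F)$.

If $z$ is a zero-cycle of degree $1$ on $Y$, then $p_*q^*[z]$ has
degree $6$, so $I(F)\mid3$. Both $I(F)$ and $P(F)$ then lie in
$\{1,3\}$, and they agree by the equivalence of (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The class $[V]$ lies in $\sha(A)_{\rm div}$ by Lemma \ref{divisible},
and it is killed by $3$ by Theorem \ref{index}. The $3$-primary part of
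$\sha(A)_{\rm div}$ is divisible and, by assumption, finite. Hence it
is zero. So $V(k)\neq\emptyset$, and Proposition \ref{key} applies.
\end{proof}

The following consequence can be tested by a single $3$-descent.

\begin{Cor}
Let $Y$ be a smooth cubic threefold over a number field $k$, with
$\sha(A)[3]=0$. If every $Y_v$ contains a curve of degree prime to $3$,
then $Y$ contains a line over an extension of $k$ whose degree is prime
to $3$ and at most $40$.
\end{Cor}

\begin{proof}
Theorem \ref{index}, applied over each $k_v$, shows that
$[V]\in\sha(A)$. Since $3[V]=0$ we have $[V]=0$. Now apply Theorem
\ref{index} over $k$.
\end{proof}

We can also treat cycles of other degrees.

\begin{Cor}\label{degrees}
Let $Y$, $F$, $A$ be as in Theorem \ref{main}, with the same finiteness
assumption, and let $d\in\Z$. Suppose that $I(Y)=1$, or that $3\nmid
d$, or that $9\mid d$. If $Z_d(F)^{\ba(F)}\neq\emptyset$, then $F$ has
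a zero-cycle of degree $d$.
\end{Cor}

\begin{proof}
If $3\mid d$, the hypotheses and Theorem \ref{index} give $I(F)\mid d$.
Otherwise write $1=rd+9s$, and choose a global zero-cycle $w$ of degree
$9$. For $(z_v)\in Z_d(F)^{\ba(F)}$, the family $(rz_v+sw)$ lies in
$Z_1(F)^{\ba(F)}$. Hence $I(F)=1$ by Theorem \ref{main}.
\end{proof}

Thus, under the finiteness assumption, the Brauer-Manin obstruction
computes the index of $F$ whenever the cubic has a rational point. We
have not settled the case where $I(Y)=3$ and $d\equiv\pm3\pmod 9$.

\section{A description of the Brauer Set}

In this section $k$ is a number field, and $Y$, $F$, $V$, $A$ are as
before. We first show, with no assumption on $\sha(A)$, that the
remaining Brauer classes of $F$, transcendental or not, give no further
obstruction. We use a theorem of Creutz \cite{Creutz}: if a torsor
under an abelian variety has an adelic point orthogonal to its locally
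constant Brauer classes, then it has one orthogonal to its whole Brauer
group.

\begin{Thm}\label{whole}
The set $Z_1(F)^{\Br F}$ is non-empty if and only if $Z_1(F)^{\ba(F)}$
is non-empty.
\end{Thm}

\begin{proof}
Suppose that $Z_1(F)^{\ba(F)}\neq\emptyset$. By Lemma \ref{divisible}
and Creutz's theorem, $V$ has an adelic point $(Q_v)$ orthogonal to
$\Br V$.

Apply Proposition \ref{key} over the function field $k(V)$, and spread
out the resulting zero-cycle. We obtain a dense open $U\subseteq V$,
connected finite \'etale covers $\pi_i\colon U_i\to U$, morphisms
$g_i\colon U_i\to F$, and integers $n_i$ with $\sum n_i\deg\pi_i=1$.
For $\alpha\in\Br F$ put
$$\alpha'=\sum_i n_i\Cores_{U_i/U}(g_i^*\alpha)\in\Br U .$$
Since $F$ is proper, $g_i^*\alpha$ has trivial residue at every
discrete valuation of $k(U_i)$ that is trivial on $k$. Residues are
compatible with corestriction, so $\alpha'$ has trivial residue along
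every divisor of $V$. By purity, $\alpha'\in\Br V$.

By the moving lemma, $Q_v$ is rationally equivalent on $V_v$ to a
zero-cycle $y_v$ supported in $U_v$. Set $z_v=\sum_i
n_i\,g_{i*}\pi_i^*y_v$. This cycle has degree $1$. Since corestriction
commutes with base change,
$$\alpha(z_v)=\alpha'(y_v)=\alpha'(Q_v)$$
for all $\alpha\in\Br F$. Hence $(z_v)\in Z_1(F)^{\Br F}$. The converse
is clear.
\end{proof}

Next we describe the image of the Brauer set in the Albanese variety,
away from the prime $2$. We need more of the classical geometry
(\cite{CG}, \cite[Ch.~5]{Huy}). The fivefold $A$ has a canonical
principal polarization $\theta$. Over $\overline k$, the Albanese image
of $F$ has class $\theta^3/3!$, and $3\theta|_F\equiv2K$. Write
$A_0(F)$ for the group of classes of degree zero in $\CH_0(F)$.

\begin{Lem}\label{two}
If $I(F)=1$, then the image of $\alb\colon A_0(F)\to A(k)$ contains
$2A(k)$.
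\end{Lem}

\begin{proof}
Identify $V$ with $A$, and let $f\colon F\to A$ be the Albanese
morphism. Let $L\in\Pic F$ satisfy \eqref{numbers}. Then
$f^*\theta\equiv2L$, so the one-cycle $\Gamma=f_*c_1(L)$ has rational
cohomology class
$$\tfrac12\,\theta\cdot\theta^3/3!=2\,\theta^4/4!.$$
The homomorphism $A^\vee\to A$ given by $M\mapsto\alb(c_1(M)\cdot
\Gamma)$ is defined over $k$. Over $\overline k$ it depends linearly on
the cohomology class of $\Gamma$, and for the class $\theta^4/4!$ it is
the inverse of the polarization, up to sign \cite[\S5.4]{BL}. Our
homomorphism is therefore $2\psi$ for an isomorphism $\psi\colon
A^\vee\to A$. As $2\psi$ is defined over $k$, so is $\psi$. Every
$M\in A^\vee(k)$ is represented by a line bundle on $A$, and by the
projection formula $c_1(f^*M)\cdot c_1(L)\in A_0(F)$ has image
$2\psi(M)$.
\end{proof}

\begin{Thm}\label{approx}
Assume that $\sha(A)$ is finite. Let $n$ be an odd positive integer and
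let $(z_v)\in Z_1(F)^{\Br F}$. There is a zero-cycle $z$ of degree $1$
on $F$ such that $\alb(z-z_v)\in nA(k_v)$ for all $v$.
\end{Thm}

\begin{proof}
Theorem \ref{main} gives a global cycle $z_0$ of degree $1$. Take
$\alb(z_0)$ as the origin of $V$, and put $a_v=\alb(z_v-z_0)\in
A(k_v)$. An element $b\in H^1(k,A^\vee)$ determines a class in $\Br A$
vanishing at the origin. Up to sign, the invariant of this class on a
local zero-cycle is the local Tate pairing of $b$ with the sum of the
cycle \cite{Manin}. Pulling these classes back to $F$, we see that
$(a_v)$ is orthogonal to $H^1(k,A^\vee)$.

By the Cassels-Tate exact sequence \cite[I.6.13 and I.6.14]{Milne},
$(a_v)$ comes from the profinite completion of $A(k)$, modulo the
identity components at the archimedean places. These components are
divisible. Hence there is $a\in A(k)$ with $a-a_v\in nA(k_v)$ for all
$v$. Since $n+1$ is even, Lemma \ref{two} gives a zero-cycle $w$ of
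degree $0$ with $\alb(w)=(n+1)a$. Take $z=z_0+w$.
\end{proof}

We end with examples, which show that the obstruction does occur and
explain the finiteness assumption. Let $C\subset\PP^2$ be a smooth
cubic curve $G(x_0,x_1,x_2)=0$. Let $F_C$ be the surface of lines of
the smooth cubic threefold
$$Y_C:\quad G(x_0,x_1,x_2)+x_3^3+x_4^3=0 .$$

\begin{Lem}\label{cone}
There are a morphism $C\to F_C$ and a rational map $F_C\dashrightarrow
C$, both defined over $k$. In particular $I(F_C)=I(C)$.
\end{Lem}

\begin{proof}
The tangent hyperplane to $Y_C$ at $e=(0:0:0:1:-1)$ is $H\colon
x_3+x_4=0$. It cuts out the cone over $C$ with vertex $e$. The rulings
of this cone give the morphism. The lines of $Y_C$ cover $Y_C$, so a
general one is not contained in $H$. Such a line does not pass through
$e$, and it meets $H$ in one point of the cone. Projecting that point
from $e$ gives the rational map. The equality of indices follows from
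the Lang-Nishimura lemma.
\end{proof}

For Selmer's curve $3x_0^3+4x_1^3+5x_2^3=0$ over $\Q$, the threefold
$Y_C$ has a rational point and contains a line over every completion,
but $I(F_C)=3$.

\begin{Prop}
If \eqref{conj} holds for all Fano surfaces over $k$, then the
$3$-primary part of $\sha(E)$ is finite for every elliptic curve $E$
over $k$.
\end{Prop}

\begin{proof}
Suppose it is infinite. As $\sha(E)[3]$ is finite, $\sha(E)_{\rm div}$
then contains an element of order $3$. Let $C$ be the corresponding
torsor. Period and index agree for locally soluble curves of genus one
\cite{Cassels}, so $C$ is a plane cubic with $I(C)=3$.

The map $H^1(k,\Pic^0\overline C)\to H^1(k,\Pic\overline C)$ is
surjective, and its analogue over each $k_v$ is injective because
$C(k_v)\neq\emptyset$. Hence $\ba(C)$ is generated by constants and the
classes $\beta_b$ with $b\in\sha(E^\vee)$. By \eqref{manin}, every
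adelic point of $C$ is orthogonal to $\ba(C)$. Its image under $C\to
F_C$ lies in $Z_1(F_C)^{\ba(F_C)}$. Theorem \ref{whole} now gives
$Z_1(F_C)^{\Br F_C}\neq\emptyset$, while $I(F_C)=3$ by Lemma
\ref{cone}. This contradicts \eqref{conj}.
\end{proof}

\end{document}
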